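\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\proof}{\noindent\emph{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Quantum Skyrmions and the Berezinskii-Kosterlitz-Thouless Phase
of a Disordered SO(3) 2D Magnet: Rigorous Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The two-point function of quantum skyrmions is studied in the lattice
CP$^1$ description of a two-dimensional SO(3) magnet with quenched
exchange disorder and conserved skyrmion number. No saddle point,
replica limit or Gaussian approximation is used. The bounds hold for
every realization of the exchange couplings, whatever their signs and
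sizes. At any temperature $T>0$ the correlator decays at least as fast
as $|x|^{-2\pi\kappa T}$, where $\kappa$ is the Maxwell coupling. If the
spinon hopping is weak, or if $\kappa$ is small, it is bounded below at
low $T$ by a power law with exponent $O(\kappa T)$, and this bound turns
into long-range order as $T\to0$. The ratio of the two exponents tends
to one in the limit of weak hopping and low temperature. At high
temperature the decay is exponential. The
Berezinskii-Kosterlitz-Thouless phase of skyrmions therefore exists and
survives arbitrary frustration. It also occurs in a clean paramagnet, so
the vanishing of both the order and the disorder parameter does not
characterize a spin glass.
\end{abstract}

\maketitle

\section{Introduction}

A two-dimensional magnet with SO(3) symmetry can be probed with the spin
$\sigma$ and with the operator $\mu$ that changes the skyrmion number by
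one. In the CP$^1$ language the spin is a bilinear in a charged spinor,
and $\mu$ inserts a flux $2\pi$ of the gauge field.

Da Concei\c c\~ao and Marino \cite{cm} studied $\mu$ in a magnet with
Gaussian random exchange. They used a replica saddle point and expanded
the gauge action to second order. They found that
$\langle\mu\mu^\dagger\rangle$ tends to a nonzero constant in the
paramagnet, and decays in the spin-glass (SG) phase with a power
proportional to the Edwards-Anderson parameter. They attributed this to
the Berezinskii-Kosterlitz-Thouless (BKT) mechanism and proposed
$\langle\sigma\rangle=\langle\mu\rangle=0$ as a definition of the SG
phase.

For the clean noncompact CP$^1$ model, Motrunich and Vishwanath
\cite{mv} had argued from an effective theory that a thermal Coulomb
phase exists and ends when spinons unbind. Fr\"ohlich and Marchetti
\cite{fm} constructed flux-insertion operators rigorously in the
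one-component Higgs model at $T=0$. Proofs of BKT behavior are known for
planar rotators \cite{fs,kp,ahps,el}, also on diluted lattices
\cite{dg}. We know of no such proof for skyrmions coupled to dynamical
spinors, with or without disorder. The recent proofs of exponential
decay in the classical Heisenberg ferromagnet \cite{oa,dhy} concern the
spin correlator.

In this work we prove that, at low temperature and under an explicit
condition on the hopping,
\begin{equation}
c\,(1+T|x-y|)^{-C\kappa T}\le\langle\mu(x)\mu^\dagger(y)\rangle
\le C\,|x-y|^{-2\pi\kappa T}.
\label{main}
\end{equation}
The constants depend neither on $T$ nor on the exchange couplings. We
also identify the exponent in the weak hopping limit and prove
exponential decay at high temperature. The precise statements are
Theorems \ref{t1}--\ref{t3} of Sec.~\ref{sec:large}.

The lower bound is the main difficulty, because the frustrated spin
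system is under no control. We first replace all the matter by a
percolation of frozen gauge links. We then construct fluxes that avoid
the percolation clusters and spread over the whole imaginary time
interval, which produces the factor $T$ in the exponent.

Several tools are borrowed. The inequalities for Gaussian sums are those
of Regev and Stephens-Davidowitz \cite{rs}, which were brought to the
BKT problem in \cite{ahps}. Passing through good blocks to a
homogeneous rotator model follows the strategy of \cite{dg}. A
comparison with randomly frozen cells is used in \cite{tomar} to prove
confinement in compact gauge theory. The final planar estimate is that
of Fr\"ohlich and Spencer \cite{fs}, and the upper bounds adapt the
method of \cite{ms,kt}.

\section{The Lattice CP$^1$ Formulation}

\subsection{The Action}

Let $N=1/T\ge3$ be an integer. Let $\Lambda=[-L,L]^2$ be a square of the
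lattice with free boundary, where $L$ is a multiple of $N$. Space-time
is $X=\Lambda\times\Z_N$. We use lattice differential forms with the
counting norm, and $\equiv$ means equality modulo $2\pi$. Since $X$
retracts to a circle, every closed real or integer 2-form is the
differential of a 1-form of the same kind. Also
$\|dA\|^2\le16\|A\|^2$ for 1-forms.

Each vertex carries a unit spinor $z_v\in\mathbb C^2$, with spin
$\mathbf n_v=z_v^\dagger\boldsymbol\sigma z_v$. Each edge carries an
angle $\theta_e$, and each plaquette a real flux $F\equiv d\theta$. The
action is
\begin{equation}
S=\frac\kappa2\|F\|^2
-\sum_{e=(u,v)}t_e\,{\rm Re}\,(z_u^\dagger e^{i\theta_e}z_v)
-\sum_{e=(u,v)\ \rm spatial}J_e\,\mathbf n_u\cdot\mathbf n_v .
\label{action}
\end{equation}
On temporal edges $t_e=t_0>0$. On spatial edges $t_e$ and $J_e$ are
arbitrary time-independent real numbers, and we put $t=\sup|t_e|$. In
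particular the $J_e$ may be a sample of any Gaussian distribution.

As in \cite{cm}, the exchange disorder couples to the neutral field
$\mathbf n$. The Maxwell term is induced there, while here it is part of
the lattice action.

\subsection{The Skyrmion Correlation Function}

For an integer function $q$ on the cubes, define
\begin{equation}
Z(q)=\int dz\,d\theta\sum_{F\equiv d\theta,\ dF=2\pi q}e^{-S},
\end{equation}
and let $\langle\cdot\rangle_q$ be the corresponding average. For $q=0$
we have $F=dA$ with $A$ real. This is the noncompact theory, in which
skyrmion number is conserved.

Let $x\ne y$ be faces of $\Lambda$, identified with the cubes over them
between times $0$ and $1$. We set
\begin{equation}
\langle\mu(x)\rangle_L=\frac{Z(\delta_x)}{Z(0)},\qquad
G_L(x,y)=\langle\mu(x)\mu^\dagger(y)\rangle_L
=\frac{Z(\delta_x-\delta_y)}{Z(0)} .
\end{equation}
Choose an integer 2-form $\Sigma$ with $d\Sigma=q$. Then $Z(q)$ arises
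from the shift $F\to F+2\pi\Sigma$, which is the prescription of
\cite{cm,fm}. We write $G$ for any limit point of $G_L$ as
$L\to\infty$.

Below, $C$ and $c$ are positive constants, absolute unless otherwise
stated. We denote the effective resistance of the square lattice by
$\mathcal R(x,y)=\pi^{-1}\ln|x-y|+O(1)$.

\section{Quantum Skyrmion Correlation Functions}

\subsection{The Transfer Operator}

Let $\theta_\tau,b_\tau$ be the link angles and fluxes in the slice
$\tau$. Let $\lambda_\tau,\xi_\tau$ be the temporal angles and fluxes
between $\tau$ and $\tau+1$. We orient the cells so that
\begin{equation}
\xi_\tau\equiv\theta_{\tau+1}-d\lambda_\tau-\theta_\tau,\qquad
(dF)_\tau=b_{\tau+1}-b_\tau-d\xi_\tau .
\end{equation}
For $q$ supported in one time layer, the electric flux
$\mathcal E=\sum_\tau\xi_\tau$ and the holonomy
$h=\sum_\tau\lambda_\tau$ obey
\begin{equation}
\mathcal E\equiv-dh,\qquad d\mathcal E=-2\pi q .
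\label{gauss}
\end{equation}
For a vertex $v$ of $\Lambda$ put
$\mathcal S_v=\sum_\tau|z_{v,\tau}-e^{i\lambda_{v,\tau}}z_{v,\tau+1}|^2$.

\begin{lemma}\label{l1}
For every real 1-form $g$ on $\Lambda$ and every set $W$ of its
vertices,
\begin{equation}
\frac{Z(q)}{Z(0)}\Big\langle\exp\Big[(g,\mathcal E)
+\frac{t_0}4\sum_{v\in W}\mathcal S_v\Big]\Big\rangle_q
\le2^{3N|W|/2}\,e^{N\|g\|^2/2\kappa}.
\label{tilt}
\end{equation}
\end{lemma}

\proof A slice configuration consists of the spinors and an element of
the abelian group $\{(\theta,b):b\equiv d\theta\}$. We use three
positive operators on the corresponding $L^2$ space.
\begin{itemize}
\item $\mathcal D$ multiplies by the square root of the spatial weight.
\item $\mathcal P$ averages over gauge transformations. It comes from
the integral over $\lambda_\tau$.
\item $\mathcal K$ is the product of the spinor kernels
$k_{t_0}(z,z')=e^{-t_0|z-z'|^2/2}$ and of the average of the
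translations by $(\xi,d\xi)$ with weight $e^{-\kappa\|\xi\|^2/2}$.
\end{itemize}
The operators $\mathcal K$ and $\mathcal P$ commute with each other and
with all translations of $(\theta,b)$. Up to a common constant,
$Z(0)={\rm Tr}\,(\mathcal{DKPD})^N$, and $Z(q)$ is obtained by inserting
the translation by $(0,2\pi q)$ next to one factor $\mathcal K$.

On completing the square, the factor $e^{(g,\xi_\tau)}$ multiplies
$\mathcal K$ by $e^{\|g\|^2/2\kappa}$ and by a further translation. The
factors containing $\mathcal S_v$ replace $k_{t_0}$ by $k_{t_0/2}$ on
$W$, which turns $\mathcal K$ into an operator $\mathcal K'$. With
$\mathcal Y=(\mathcal K'\mathcal P)^{1/2}\mathcal D$, the left side of
(\ref{tilt}) is thus
\[
e^{N\|g\|^2/2\kappa}\;
{\rm Tr}\prod_\tau(\mathcal Y^*U_\tau\mathcal Y)\big/
{\rm Tr}\,(\mathcal{DKPD})^N ,
\]
where the $U_\tau$ are unitary. By H\"older's inequality the first trace
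is at most ${\rm Tr}\,(\mathcal{DK}'\mathcal{PD})^N$.

The eigenvalues of $k_s$ on the spherical harmonics are
$2e^{-s}I_l(s)/s$, with $l\ge1$. The function
\[
\sqrt s\,e^{-s}I_l(s)\ \propto\
\int_0^{2s}e^{-u}\,[u(2-u/s)]^{l-1/2}\,du
\]
increases with $s$. Hence $k_{s/2}\le2^{3/2}k_s$ and
$\mathcal K'\le2^{3|W|/2}\mathcal K$, which gives (\ref{tilt}). \done

\subsection{The General Method for Lower Bounds}

Let $Q$ be a positive definite quadratic form on a Euclidean space and
$\Gamma$ a closed subgroup with Haar measure $dw$. Put
\[
\Theta(v)=\int_\Gamma e^{-Q(v+w)/2}dw,\qquad
f_{\Gamma,Q}(v)=\Theta(v)/\Theta(0).
\]
The following facts are essentially those of \cite{rs}; part (iii) is of
the type introduced in \cite{mmp}. Short proofs are in Appendix
\ref{appA}.

\begin{lemma}\label{l2}
(i) $f_{\Gamma,Q}\le1$ and
$\Theta(u+v)+\Theta(u-v)\ge2\Theta(u)f_{\Gamma,Q}(v)$.

(ii) Let $(\Gamma',Q')$ be a second such pair, and let $\Phi$ be a
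linear map with $\Phi(\Gamma')\subset\Gamma$ and $Q\circ\Phi\le Q'$.
Then $f_{\Gamma,Q}(\Phi v)\ge f_{\Gamma',Q'}(v)$.

(iii) If $\Gamma$ is discrete, the average of $\cos(k\cdot w)$ with
weight $e^{-Q(w)/2}$ over a coset of $\Gamma$ is at most its average
over $\Gamma$.
\end{lemma}

\subsection{The Effective Gauge Field Theory}

From now on $q=\delta_x-\delta_y$. For a set $\omega$ of edges of $X$,
let
\begin{equation}
\Gamma_\omega=\{F:\ dF=0,\ F\equiv d\theta
\text{ for some $\theta$ vanishing on }\omega\},\qquad
f_\omega=f_{\Gamma_\omega,\,\kappa\|\cdot\|^2}(2\pi\Sigma).
\end{equation}
This is the skyrmion correlator of a Maxwell theory whose links are
frozen on $\omega$. By Lemma \ref{l2}(ii), $f_\omega$ decreases with
$\omega$.

\begin{lemma}\label{l3}
Let the matter weight be $w_0(z)\prod_eg_e(z,\theta_e)$, with $w_0>0$
and $1-p_e\le g_e\le1$. Suppose that each factor is invariant under
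$(z,\theta)\to(\bar z,-\theta)$. Then $G_L(x,y)\ge\E f_\omega$, where
$\omega$ contains each edge $e$ independently with probability $p_e$.
\end{lemma}

\proof Write $g_e=(1-p_e)+(g_e-1+p_e)$ and expand the product. Let
$\omega$ be the set of edges where the second term is chosen, and let
$\theta_\omega$ be $\theta$ on $\omega$ and zero elsewhere.

At fixed $\omega$, $z$ and $\theta_\omega$, the remaining variables push
forward to a Haar measure on the coset
$2\pi\Sigma+d\theta_\omega+\Gamma_\omega$. Hence
\[
Z(q)=\sum_\omega\int\Theta_\omega(2\pi\Sigma+d\theta_\omega)\,
\pi_\omega(d\theta_\omega),
\]
where $\Theta_\omega$ is the Gaussian integral over $\Gamma_\omega$ and
the positive measure $\pi_\omega$ includes the integral over $z$. This
measure does not depend on $q$, and it is even by the assumed symmetry.
Lemma \ref{l2}(i) now gives
\[
Z(q)\ge\sum_\omega f_\omega\int\Theta_\omega(d\theta_\omega)\,
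\pi_\omega(d\theta_\omega).
\]
So $G_L$ is at least the mean of $f_\omega$ under the law that the
expansion of $Z(0)$ assigns to $\omega$.

Given all the fields, this law selects the edges independently, with
probabilities $1-(1-p_e)/g_e\le p_e$. It is therefore dominated by the
stated percolation, and $f_\omega$ is decreasing. \done

For the action (\ref{action}) we put all exchange terms into $w_0$ and
take $g_e=\exp[t_e{\rm Re}(z_u^\dagger e^{i\theta_e}z_v)-|t_e|]$. The
spatial and temporal densities are
\begin{equation}
p=1-e^{-2t},\qquad p_0=1-e^{-2t_0}.
\label{pp}
\end{equation}
The couplings $J_e$ have now left the problem.

For small $\kappa$ the hopping can be removed as well. Lemma \ref{l3}
with $p_e=1$ gives $G_L\ge f_{\rm all}$, where all links are frozen.
Define
\[
W_\delta(\theta)=\sum_{k\in\Z}e^{-\delta k^2/2}\cos k\theta
\ \propto\ \sum_{k\in\Z}e^{-(\theta+2\pi k)^2/2\delta}.
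\]
Consider an auxiliary theory with Maxwell coupling $2\kappa$ and
$g_e=W_\delta(\theta_e)/W_\delta(0)$, where $\delta=1/32\kappa$.
Unfolding $\theta+2\pi k$ to a real variable and integrating it out
shows that its correlator is $f_{\Gamma_{\rm all},Q}(2\pi\Sigma)$, with
\[
Q(F)=\big(F,[(2\kappa)^{-1}+\delta\,dd^*]^{-1}F\big)\ge\kappa\|F\|^2 .
\]
By Lemma \ref{l2}(ii) this correlator is at most $f_{\rm all}$. Moreover
$1-\min g_e\le4\sum_{k\ge1}e^{-\delta k^2/2}$. Applying Lemma \ref{l3}
to the auxiliary theory we find, for small $\kappa$ and arbitrary
hopping,
\begin{equation}
G_L\ge\E f_\omega\quad\text{with $\kappa$ replaced by $2\kappa$ and }
p=p_0=5e^{-1/64\kappa}.
\label{smallk}
\end{equation}

\subsection{The Reduction to a Planar Model}

Consider the tree in which every vertex has four edges open with
probability $p$ and two open with probability $p_0$. Let $Y$ be the size
of the cluster of the root. The number of vertices $|\mathcal C_v|$ in
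the $\omega$-cluster of any $v$ is stochastically dominated by $Y$. The
mean offspring matrix has rows $(3p,2p_0)$ and $(4p,p_0)$, so the
branching process is subcritical when
\begin{equation}
p\,(3+5p_0)<1-p_0 .
\label{sub}
\end{equation}
For $t=t_0$ this reads $p<1/5$. For any $t_0$ it holds if
$16t\le e^{-2t_0}$.

Assume (\ref{sub}), so that $Y$ has an exponential moment. Choose
$\gamma>0$ and $\eta,\varepsilon\in(0,1]$ such that
\begin{equation}
M=\E\,[Y^3e^{\gamma Y};\,Y\ge2]<\infty,\qquad\text{and put }K=16M+\eta .
\end{equation}

Divide $\Lambda$ into $N\times N$ blocks. They are the faces of a coarse
square lattice $\Lambda'$. For a block $B$, let $B^+$ be its union with
the adjacent blocks, corners included. We call $B$ \emph{bad} if, among
the clusters that meet $B^+\times\Z_N$, either one has at least $N$
vertices, or those with at least two vertices have
$\sum|\mathcal C|^3>KN^3$. This event is increasing, and it depends only
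on edges within distance $N$ of $B^+$.

To estimate its probability, explore the clusters one after another.
There are at most $16N^3$ of them, and given the past each size is
dominated by $Y$. Put $\varphi(n)=\min(n,N)^3\,\mathbf 1_{n\ge2}$ and
$\alpha=\gamma/N^2$. Then $\alpha\varphi(n)\le\gamma n$, whence
$\E e^{\alpha\varphi(Y)}\le1+\alpha M$. By Markov's inequality,
$\sum\varphi(|\mathcal C|)>KN^3$ has probability at most
$e^{-\gamma\eta N}$. Also $16N^3\,\Prob(Y\ge N)\le16Me^{-\gamma N}$.
Therefore
\begin{equation}
\Prob(B\text{ is bad})\le(1+16M)\,e^{-\gamma\eta N}.
\label{bad}
\end{equation}

Let $\hat x,\hat y$ be the blocks containing $x,y$, and put
$\hat q=\delta_{\hat x}-\delta_{\hat y}$. For a set $H$ of edges of
$\Lambda'$ define
\begin{equation}
V(r,H)=\sum_{dj=\hat q,\ j|_H=0}e^{-r\|j\|^2/2}\Big/
\sum_{dj=0,\ j|_H=0}e^{-r\|j\|^2/2},
\end{equation}
where $j$ runs over the integer 1-forms on $\Lambda'$. This is the
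two-point function of the planar Villain model at inverse temperature
$1/r$, with the bonds dual to $H$ deleted. It decreases with $H$, by
Lemma \ref{l2}(ii).

Let $H(\omega)$ be the set of sides of bad blocks. Let $D(v)$ be the
sup-distance from $v$ to the cubes $x$ and $y$. Let $\mathcal A$ be the
event that $\hat x$ and $\hat y$ are not bad and that
$|\mathcal C_v|\le1+\frac12D(v)^{1/4}$ for all $v$. The next two lemmas
are proved in Appendices \ref{appB} and \ref{appC}.

\begin{lemma}\label{l4}
On $\mathcal A$ we have
$f_\omega\ge e^{-C\kappa/\varepsilon}\,V(r_1,H(\omega))$, where
$r_1=4\pi^2\kappa T(1+\varepsilon)(1+20\sqrt K)^2$.
\end{lemma}

\begin{lemma}\label{l5}
(i) If $H$ contains each edge independently with probability at most
$e^{-\pi^2/2\delta}$, then $\E V(r,H)\ge V(r+\delta,\emptyset)$.

(ii) There is an absolute $r_0>0$ such that, for $r\le r_0$,
$V(r,\emptyset)\ge
\exp[-(r/2+Ce^{-c/r})\,\mathcal R(\hat x,\hat y)]$.
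\end{lemma}

We also use the domination theorem of \cite{lss}. It states that a
random edge set with a fixed finite range of dependence and marginals at
most $\epsilon$ is dominated by independent percolation of density
$C\epsilon^{1/\Delta}$, where $C$ and $\Delta$ depend only on the range.
For $H(\omega)$ the range on $\Lambda'$ is an absolute constant.

\begin{proposition}\label{p1}
Put $r_*=r_1+\pi^2\Delta T/\gamma\eta$. Suppose that $r_*\le r_0$ and
$\gamma\eta N\ge C\ln(2+16M)$, with $C$ large. Then
\begin{equation}
\E f_\omega\ge c_Y\,e^{-C\kappa/\varepsilon}\,(1+T|x-y|)^{-\nu},\qquad
\nu=\frac{r_*}{2\pi}+Ce^{-c/r_*}.
\label{low}
\end{equation}
Here $c_Y>0$ depends only on $p,p_0$ and is decreasing in both.
\end{proposition}

\proof By (\ref{bad}), $H(\omega)$ is dominated by percolation of
density $e^{-\gamma\eta N/2\Delta}$. Lemma \ref{l5}(i) then gives
$\E V(r_1,H(\omega))\ge V(r_*,\emptyset)$.

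Both $\mathbf 1_{\mathcal A}$ and $V(r_1,H(\omega))$ decrease with
$\omega$. By Lemma \ref{l4} and the Harris inequality,
\[
\E f_\omega\ge e^{-C\kappa/\varepsilon}\,\Prob(\mathcal A)\,
V(r_*,\emptyset).
\]
At most $C(1+n)^2$ vertices have $D(v)=n$, so the Harris inequality also
gives
\[
\Prob(\mathcal A)\ge\tfrac12\prod_{n\ge0}
\Prob\big(Y\le1+\tfrac12n^{1/4}\big)^{C(1+n)^2}>0 .
\]
Finally use Lemma \ref{l5}(ii) and
$\mathcal R(\hat x,\hat y)\le\pi^{-1}\ln(1+T|x-y|)+C$. \done

\section{Large Distance Behavior of Skyrmion Correlators}
\label{sec:large}

\subsection{Arbitrary Positive Temperature}

\begin{theorem}\label{t1}
For all couplings and all $T>0$, $\langle\mu(x)\rangle_L\to0$ as
$L\to\infty$, and
\begin{equation}
G(x,y)\le e^{-2\pi^2\kappa T\,\mathcal R(x,y)}
\le C^{\kappa T}|x-y|^{-2\pi\kappa T}.
\end{equation}
\end{theorem}

\proof In Lemma \ref{l1} take $W=\emptyset$ and $g=d^*u$, where
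$u=-2\pi\kappa T(dd^*)^{-1}q$. By (\ref{gauss}),
$(g,\mathcal E)=-2\pi(u,q)$ is a constant. Hence
\[
Z(q)/Z(0)\le\exp\big[-2\pi^2\kappa T\,(q,(dd^*)^{-1}q)\big].
\]
On the faces of $\Lambda$, $dd^*$ is the Dirichlet Laplacian. As
$L\to\infty$ the quadratic form diverges for $q=\delta_x$, and it tends
to $\mathcal R(x,y)$ for $q=\delta_x-\delta_y$. \done

In particular the disorder parameter vanishes in a paramagnet at $T>0$,
contrary to the finding of \cite{cm}. The discrepancy can be traced to
Appendix B of that paper. The zero Matsubara mode contributes
$-(T/2\pi)\ln|x|$ to the propagator. The other modes decay exponentially
for $|x|\gg1/T$ and cannot cancel it. Keeping this term gives exactly
the exponent $2\pi\kappa T$.

\subsection{The BKT Phase}

\begin{theorem}\label{t2}
There is an absolute $\kappa_*>0$ with the following property. Suppose
that either $\kappa\le\kappa_*$, or the densities (\ref{pp}) satisfy
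(\ref{sub}). Then there is a constant $C_1$, absolute in the first case
and depending only on $t,t_0$ in the second, such that for
$\kappa T\le1/C_1$ and all exchange couplings
\begin{equation}
G(x,y)\ge e^{-C_1(1+\kappa)}\,(1+T|x-y|)^{-C_1\kappa T}.
\label{bkt}
\end{equation}
Moreover, given $\kappa$ and $\epsilon>0$, the exponent can be replaced
by $(1+\epsilon)\,2\pi\kappa T$ if $t$, $t_0$ and $T$ are small enough.
The prefactor is then again positive and independent of $T$ and of the
$J_e$.
\end{theorem}

\proof We apply Proposition \ref{p1} with three choices of parameters.
Write $\bar p=\max(p,p_0)$. Counting subtrees gives
$\Prob(Y=n)\le(C\bar p)^{n-1}$. For small $\bar p$, the choice
$\gamma=\frac14\ln(1/\bar p)$ therefore gives $M=O(\bar p^{1/2})$.

If $\kappa\le\kappa_*$, start from (\ref{smallk}) and take this $\gamma$
with $\eta=\varepsilon=1$. For small $\kappa_*$ we have $M\le1$ and
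$\gamma\ge c/\kappa$. Hence $r_*\le C\kappa T$, and the hypotheses of
Proposition \ref{p1} hold for every $N\ge3$.

If $\kappa>\kappa_*$ and (\ref{sub}) holds, start from Lemma \ref{l3}.
Fix any $\gamma$ with $M<\infty$ and take $\eta=\varepsilon=1$. Then
$r_*\le C'(\kappa+1)T\le C''\kappa T$, with constants depending on
$t,t_0$. Since $N>\kappa_*/\kappa T$, both hypotheses hold when
$\kappa T$ is small. In each of these two cases (\ref{low}) gives
(\ref{bkt}).

For the last assertion take $\gamma=\frac14\ln(1/\bar p)$ and
$\eta=\gamma^{-1/2}$. As $\bar p\to0$ we have $K\to0$ and
$\gamma\eta\to\infty$, so $r_*/4\pi^2\kappa T\to1+\varepsilon$. The term
$Ce^{-c/r_*}$ is $o(T)$ as $T\to0$. Taking
$\varepsilon=\min(1,\epsilon/2)$ completes the proof. \done

Theorems \ref{t1} and \ref{t2} together give (\ref{main}). Since they
hold sample by sample, they also hold for the arithmetic and geometric
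means over the exchange disorder.

Letting $T\to0$ in (\ref{bkt}) yields
\begin{equation}
\inf_{x\ne y}\ \liminf_{T\to0}\ G(x,y)\ge e^{-C_1(1+\kappa)} .
\end{equation}
Skyrmions are thus condensed at zero temperature, whatever state the
exchange couplings impose on the spins.

\subsection{The High Temperature Phase}

\begin{theorem}\label{t3}
There is an absolute $C_0$ such that, if $\kappa T\ge C_0$ and
$t_0T^2\ge C_0$, then $G(x,y)\le e^{-|x-y|}$ for all spatial couplings
$t_e,J_e$.
\end{theorem}

\proof Choose $h\in(-\pi,\pi]$. By (\ref{gauss}),
$k=(\mathcal E+dh)/2\pi$ is an integer 1-form with $dk=-q$. Viewed as a
flow on the dual lattice, it contains a self-avoiding path from $x$ to
$y$ or to the boundary that crosses only edges with $k\ne0$. Each such
edge has $|\mathcal E|\ge\pi$, or has an endpoint with $|h|\ge\pi/2$.

Fix a path of length $n$. One of the following two cases must occur.

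In the first case, at least $n/2$ crossed edges have
$|\mathcal E|\ge\pi$. There are at most $3^n$ choices of these edges and
of the signs of $\mathcal E$. In Lemma \ref{l1} take $W=\emptyset$, with
$g=\pm\pi\kappa T$ on these edges and zero elsewhere. Each choice then
contributes at most $e^{-\pi^2\kappa Tn/4}$ to $G_L$.

In the second case, $|h|\ge\pi/2$ on a set $W$ of at least $n/8$
endpoints. There are at most $4^n$ choices of $W$. For $v\in W$, the
triangle and Schwarz inequalities give
$N\mathcal S_v\ge|1-e^{ih_v}|^2\ge2$. By Lemma \ref{l1} with $g=0$, each
choice contributes at most
$\exp[-|W|(t_0T/2-\frac32N\ln2)]$.

There are at most $4^n$ paths of length $n$. For large $C_0$ their total
contribution is therefore at most $e^{-2n}$. For large $L$ only
$n\ge|x-y|$ occurs, and summing over $n$ gives the claim. \done

Now fix $\kappa\ge3C_0$, $t_0\ge9C_0$ and $t\le e^{-2t_0}/16$. For every
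realization of the exchange, the decay is exponential at $T=1/3$ and
algebraic at all small $T$. The system therefore has a finite
temperature transition at fixed couplings.

\subsection{The Characterization of the Spin-Glass Phase}

\begin{proposition}\label{p2}
Suppose that (\ref{sub}) holds with $t$ replaced by $t+\sup|J_e|$. Then
$|\langle\mathbf n_u\cdot\mathbf n_v\rangle_0|\le
C\,e^{-c\,{\rm dist}(u,v)}$ for all vertices of $X$. The constants
depend only on $t_0$ and $t+\sup|J_e|$.
\end{proposition}

\proof Repeat the expansion of Lemma \ref{l3} with the exchange terms
included in the $g_e$, so that $w_0=1$. At fixed $\omega$ the weight is
invariant under a common SU(2) rotation of the spinors in one cluster.
Only configurations that connect $u$ to $v$ contribute. Their
probability is at most $\Prob(Y>{\rm dist}(u,v))$. \done

This range includes clean systems with $J_e=0$. In it the SG
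susceptibility $\sum_v\langle\mathbf n_u\cdot\mathbf n_v\rangle_0^2$ is
finite, so there is no Edwards-Anderson order. Nevertheless, at low
$T>0$ we have $\langle\sigma\rangle=\langle\mu\rangle=0$, short-range
spin correlations and algebraic skyrmion correlations. These are the
properties that \cite{cm} assigns to the SG phase. They belong here to a
paramagnet, and so they cannot define a spin glass.

\section{Conclusion}

The algebraic skyrmion phase, previously obtained from approximate
effective actions, has been established in the full lattice CP$^1$
theory. Its exponent is of order $\kappa T$, and it approaches
$2\pi\kappa T$ for weak hopping and low temperature. The phase joins a
skyrmion condensate at $T=0$ and, for suitable couplings, gives way to
exponential decay at high temperature. No amount of exchange frustration
destroys it, and no glassy order is needed to produce it.

The results concern the action (\ref{action}), with discrete imaginary
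time and conserved skyrmion number. They do not apply directly to the
microscopic Heisenberg Hamiltonian, in which hedgehog events are
allowed. We have not located the transition, determined its critical
behavior, or decided whether the spins freeze at strong disorder. The
bounds on the skyrmion correlator hold in either case.

\appendix

\section{Inequalities for Gaussian Sums}\label{appA}

We prove Lemma \ref{l2}. The connected component of $\Gamma$ is a
subspace. Integrating it out projects the problem onto its
$Q$-orthogonal complement, so in (i) we may assume that $\Gamma$ is
discrete. The bound $f\le1$ follows from Poisson summation.

For a class $\mathfrak c\in\Gamma/2\Gamma$ put
$h_{\mathfrak c}(v)=\sum_{w\in\mathfrak c}e^{-Q(v+w)/4}$. When $w,w'$
run over $\Gamma$, the vectors $w+w'$ and $w-w'$ run over all pairs
lying in a common class. The parallelogram law then gives
\[
\Theta(u)\Theta(v)=\sum_{\mathfrak c}
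h_{\mathfrak c}(u+v)\,h_{\mathfrak c}(u-v).
\]
In particular
$\Theta(u\pm v)\Theta(0)=\sum_{\mathfrak c}h_{\mathfrak c}(u\pm v)^2$,
and (i) follows from $2ab\le a^2+b^2$.

With the same change of variables, the difference of the two averages in
(iii), multiplied by $\Theta(v)\Theta(0)$, equals
\[
2\sum_{\mathfrak c}\Big[\sum_{w\in v+\mathfrak c}
e^{-Q(w)/4}\sin(k\cdot w/2)\Big]^2\ge0 .
\]

For (ii), first let $\Gamma'\subset\Gamma$ with the same form.
Integrating (i) for $\Gamma'$ over $u\in\Gamma/\Gamma'$ gives
$f_{\Gamma,Q}\ge f_{\Gamma',Q}$. In general write
$Q'(w)-Q(\Phi w)=|\Psi w|^2$, with $\Psi$ a linear map into some $\R^k$.
Then $w\mapsto(\Phi w,\Psi w)$ is an isometry that sends $\Gamma'$ into
$\Gamma\times\R^k$. The ratio $f$ for the latter group, at the image of
$v$, is $f_{\Gamma,Q}(\Phi v)$. \done

\section{The Trial Flux}\label{appB}

We prove Lemma \ref{l4}. Fix $\omega\in\mathcal A$. Let $j$ be a real
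1-form on $\Lambda'$ that vanishes on $H(\omega)$, and let $s\in\R$. We
construct a 2-form $\Phi(j,s)$, linear in $(j,s)$, such that
\begin{equation}
\Phi(j,s)\in2\pi s\Sigma+\Gamma_\omega\quad
\text{whenever $j$ is integer, $s\in\{0,1\}$ and $dj=s\hat q$}.
\label{adm}
\end{equation}
Such pairs $(j,s)$ will be called admissible.

\subsection{Interpolation}

Take a horizontal edge at height $k$ in a block, $0\le k\le N$, and put
\[
Ij=N^{-1}\big[(1-k/N)\,j_{\rm bottom}+(k/N)\,j_{\rm top}\big].
\]
Treat vertical edges in the same way. The sum of $Ij$ along a side $b$
is $j_b$, and $dIj=(dj)(B)/N^2$ on each face of a block $B$. By
convexity, $\|Ij\|^2\le\|j\|^2$.

Let $F[j]$ vanish on spatial plaquettes and have $\xi_\tau=-2\pi Ij/N$
in every time layer. Over a block $B$ we then have
\begin{equation}
dF[j]=\frac{2\pi(dj)(B)}{N^3},\qquad
|F[j]|\le\frac{2\pi}{N^2}\max_{b\subset\partial B}|j_b|,
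\qquad\text{and globally}\quad
\|F[j]\|^2\le\frac{4\pi^2}N\|j\|^2 .
\label{interp}
\end{equation}

Next join the center of the cube $x$ by a straight segment to a uniform
random point of $\hat x\times(0,N)$. Let $F_x$ be $2\pi$ times the mean
signed number of crossings of each plaquette. Then $dF_x$ equals
$2\pi\delta_x$ minus the constant $2\pi/N^3$ on the cubes over $\hat x$.
The form $F_x$ vanishes outside the open box $\hat x\times(0,N)$, hence
on the sides of all blocks and on the slice $\tau=0$. A plaquette at
distance $D$ from $x$ subtends a solid angle at most $C(1+D)^{-2}$, so
$|F_x|\le C(1+D)^{-2}$ there.

Define $F_y$ in the same way and put
\[
F^0=F[j]+s(F_x-F_y).
\]
For admissible $(j,s)$ we have $dF^0=2\pi sq$. Therefore
$F^0\equiv d\theta$ for some $\theta$.

\subsection{Large Clusters}

Let $(j,s)$ be admissible, and let $h$ be the holonomy of $\theta$.
Along a side $b$ of a block, $h$ changes by $2\pi j_b\equiv0$. So $h$
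has the same value at all corners. Adding a constant to $\theta$ on the
last layer of temporal edges, we make this value zero.

Since $F^0$ vanishes on the slice $\tau=0$, a gauge transformation makes
$\theta$ zero on that slice and on all temporal edges except those of
the last layer.

Now let $B$ be a bad block. On $\mathcal A$ it is neither $\hat x$ nor
$\hat y$, and $j$ vanishes on its sides. Thus $F^0=0$ on $B\times\Z_N$.
It follows that $h\equiv0$ on $B$, and then that $\theta\equiv0$ on all
of $B\times\Z_N$.

Every edge of a cluster with at least $N$ vertices lies over a bad
block. Hence $\theta\equiv0$ on all such clusters.

\subsection{Small Clusters}

A cluster with $2\le|\mathcal C|<N$ has a bounding box that does not
wrap around the time circle. On this box let $a_{\mathcal C}$ be the
axial gauge potential of $F^0$. In coordinates starting at a corner of
the box, $a_1=0$ and
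\[
a_2(u)=\sum_{n<u_1}F^0_{12}(n,u_2,u_3),\qquad
a_3(u)=\sum_{n<u_1}F^0_{13}(n,u_2,u_3)
+\sum_{n<u_2}F^0_{23}(0,n,u_3).
\]
This is linear in $F^0$. It satisfies
$|a_{\mathcal C}|\le2|\mathcal C|m_{\mathcal C}$, where $m_{\mathcal C}$
is the maximum of $|F^0|$ on the box.

Let $a$ equal $a_{\mathcal C}$ on the edges of each small cluster
$\mathcal C$, and zero elsewhere. Define
\[
\Phi(j,s)=F^0-da .
\]
On $\mathcal A$, the box of a small cluster containing $v$ stays at
distance at least $D(v)/2>0$ from $x$ and $y$. For admissible $(j,s)$
the form $F^0$ is therefore closed on the box, and
$da_{\mathcal C}=F^0$ there. So $\theta-a$ is a pure gauge on each small
cluster, and it vanishes on the large ones.

Distinct clusters share no vertex. A single gauge transformation thus
makes $\theta-a$ vanish on $\omega$. As $\Phi\equiv d(\theta-a)$ and
$d\Phi=2\pi sq$, this proves (\ref{adm}).

\subsection{The Energy}

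A cluster has at most $3|\mathcal C|$ edges, so
\begin{equation}
\|da\|^2\le16\|a\|^2\le192\sum_{\mathcal C\ \rm small}
|\mathcal C|^3m_{\mathcal C}^2 .
\label{da}
\end{equation}

Take first $s=0$. The form $F[j]$ vanishes over bad blocks. A small
cluster whose box meets $B\times\Z_N$ itself meets $B^+\times\Z_N$. By
(\ref{interp}) and the definition of a bad block, the sum in (\ref{da})
is at most
\[
\frac{4\pi^2}{N^4}\sum_{B\ \rm not\ bad}KN^3
\sum_{b\subset\partial B}j_b^2\le2K\,\frac{4\pi^2}N\|j\|^2 .
\]
Hence $\|\Phi(j,0)\|^2\le(1+20\sqrt K)^2\,4\pi^2T\|j\|^2$.

Take now $j=0$ and $s=1$. We have $\|F_x-F_y\|\le C$. On $\mathcal A$
the sum in (\ref{da}) is at most
\[
C\sum_v\frac{|\mathcal C_v|^2}{(1+D(v))^4}
\le C\sum_{n\ge0}(1+n)^{-3/2}.
\]
Hence $\|\Phi(0,1)\|\le C$, uniformly in $N$.

Combining the two estimates,
\[
\kappa\|\Phi(j,s)\|^2\le r_1\|j\|^2+\frac{C\kappa}\varepsilon\,s^2 .
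\]
Apply Lemma \ref{l2}(ii) with the right side as $Q'$. Take for $\Gamma'$
the admissible pairs with $s=0$, and for $v$ an admissible pair with
$s=1$. This gives Lemma \ref{l4}. If no such $v$ exists, then $V=0$ and
there is nothing to prove. \done

\section{The Planar Villain Model}\label{appC}

\subsection{Deleted Bonds}

We prove Lemma \ref{l5}(i). Fix an edge $e$ with parameter $r$. Let each
other edge be deleted or have its own positive parameter. Denote the
correlator by $V$; we may assume $V>0$. Let $V'$ be its value after
$r\to r+\delta$ on $e$, and $V''$ its value after deleting $e$.

Write $\langle\cdot\rangle_0$ and $\langle\cdot\rangle_1$ for the
averages over $dj=0$ and $dj=\hat q$. Let $\pi_0,\pi_1$ be the
corresponding probabilities of $j_e=0$, and put
$\phi=e^{-\delta j_e^2/2}$. Then
\[
V'=V\,\langle\phi\rangle_1/\langle\phi\rangle_0,\qquad
V''=V\,\pi_1/\pi_0 .
\]
We have $\phi=\int_{-\pi}^\pi W_\delta(u)\cos(uj_e)\,du/2\pi$, and the
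same integral without $W_\delta$ is the indicator of $j_e=0$. Lemma
\ref{l2}(iii) therefore gives
\[
\langle\phi\rangle_0-\langle\phi\rangle_1
\ge(\min W_\delta)(\pi_0-\pi_1)\ge0 .
\]
By the bound $f\le1$, no value of $j_e$ is more likely than zero under
$\langle\cdot\rangle_0$. Hence
$\langle\phi\rangle_0\le\pi_0W_\delta(0)$. Pairing $k$ with $-k$ in the
Gaussian series for $W_\delta$ shows that
$\min W_\delta\ge e^{-\pi^2/2\delta}W_\delta(0)$. Altogether,
\[
V-V'\ge e^{-\pi^2/2\delta}\,(V-V'')\ge0 .
\]
So $(1-\rho)V+\rho V''\ge V'$ for $\rho\le e^{-\pi^2/2\delta}$. Applying
this to one edge after another proves the claim. \done

\subsection{The Fr\"ohlich-Spencer Bound}

Lemma \ref{l5}(ii) is due to Fr\"ohlich and Spencer \cite{fs}. We derive
the form needed here from their expansion, as stated in Theorem 1.6 of
\cite{kp}.

Let $m_\beta$ be the Gaussian measure with weight
$e^{-\beta\|d\phi\|^2/2}$ on the vertices of $\Lambda'$, with one value
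restricted to $[-\pi,\pi)$. Let $\mathcal F$ be a Fej\'er kernel. The
theorem says that for $\beta$ below an absolute constant, and for every
real function $\psi$, the integral
$\int\prod_v\mathcal F(\phi_v+2\pi\psi_v)\,dm_\beta$ is a convex
combination of integrals
\begin{equation}
\int\prod_\chi\big[1+\zeta_\chi
\cos\big((\phi,\bar\chi)+2\pi(\psi,\chi)\big)\big]\,dm_\beta .
\label{ens}
\end{equation}
The coefficients and the data $\chi,\bar\chi,\zeta_\chi$ do not depend
on $\psi$. Each $\chi$ is a nonzero integer function of total sum zero.
If $\ell_\chi$ is the diameter of its support, then
\[
|\zeta_\chi|\le
\exp\big[-(c/\beta)\big(\|\chi\|^2+\log_2(\ell_\chi+1)\big)\big].
\]
To each $\chi$ belongs an open ball $O_\chi$ of radius $2\ell_\chi$,
centered in its support. Within one product, the balls with
$2^n\le\ell_\chi+1<2^{n+1}$ are disjoint for each $n\ge1$.

Put $\beta=r/4\pi^2$ and choose an integer $j_0$ with $dj_0=\hat q$. Let
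$j_*=j_0+d\psi$ be the component of $j_0$ orthogonal to gradients. It
minimizes the norm subject to $dj=\hat q$, so
$\|j_*\|^2\le\mathcal R(\hat x,\hat y)$. As the order of $\mathcal F$
tends to infinity, the ratio of the integrals at $\psi$ and at $0$ tends
to $e^{r\|j_*\|^2/2}\,V(r,\emptyset)$.

For small $r$ we have $|\zeta_\chi|\le1/8$. At $\psi=0$ the integrand of
(\ref{ens}) then defines a positive measure that is even in $\phi$.
Apply Jensen's inequality to this measure, and use
$\ln(1+u)\ge u-u^2$ for $|u|\le1/2$. The terms odd in $\phi$ average to
zero. The ratio of (\ref{ens}) to its value at $\psi=0$ is therefore at
least
\[
\exp\Big(-2\sum_\chi|\zeta_\chi|\,b_\chi^2\Big),
\]
for any choice of $b_\chi\equiv2\pi(\psi,\chi)$.

Join the center of $O_\chi$ to the points of the support by shortest
paths. This writes $\chi=d^*k$, with $k$ an integer 1-form in $O_\chi$
and $\sum_e|k_e|\le\|\chi\|^2\ell_\chi$. Since $(j_0,k)$ is an integer,
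we may take $b_\chi=2\pi(j_*,k)$. Then, for $\chi$ in the $n$th class,
\[
|\zeta_\chi|\,b_\chi^2
\le4\pi^2|\zeta_\chi|\,\|\chi\|^4\ell_\chi^2\sum_{e\subset O_\chi}j_*(e)^2
\le Ce^{-c/r}\,2^{-n}\sum_{e\subset O_\chi}j_*(e)^2 .
\]
The balls in each class are disjoint, so the sum over $\chi$ is at most
$Ce^{-c/r}\|j_*\|^2$. This proves Lemma \ref{l5}(ii). \done

\begin{thebibliography}{99}

\bibitem{cm} C.~M.~S. da Concei\c c\~ao and E.~C. Marino,
\emph{Duality, Quantum Skyrmions and the Stability of an SO(3) 2D
Quantum Spin-Glass}, arXiv preprint (July 2009).

\bibitem{mv} O.~I. Motrunich and A. Vishwanath, Phys. Rev. B {\bf 70},
075104 (2004), arXiv:cond-mat/0311222.

\bibitem{fm} J. Fr\"ohlich and P.~A. Marchetti, Commun. Math. Phys.
{\bf 112}, 343 (1987); {\bf 121}, 177 (1989).

\bibitem{fs} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys.
{\bf 81}, 527 (1981).

\bibitem{kp} V. Kharash and R. Peled, \emph{The Fr\"ohlich-Spencer
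Proof of the Berezinskii-Kosterlitz-Thouless Transition},
arXiv:1711.04720.

\bibitem{ahps} M. Aizenman, M. Harel, R. Peled and J. Shapiro,
arXiv:2110.09498.

\bibitem{el} D. van Engelenburg and M. Lis, Commun. Math. Phys.
{\bf 399}, 85 (2023).

\bibitem{dg} P. Dario and C. Garban, \emph{Phase transitions for the XY
model in non-uniformly elliptic and Poisson-Voronoi environments},
arXiv:2311.16546.

\bibitem{oa} OpenAI, \emph{Exponential decay in two-dimensional
classical $O(n)$ models}, preprint, github.com/openai/math (2026).

\bibitem{dhy} J. Ding, F. Huang and P. Yang, \emph{Exponential decay for
the two-dimensional Heisenberg model}, arXiv:2611.04908.

\bibitem{rs} O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math.
{\bf 31}, 749 (2017).

\bibitem{tomar} T.~S. Tomar, \emph{Area law for three-dimensional U(1)
lattice gauge theory with the Wilson action at every coupling},
arXiv:2611.38488.

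\bibitem{ms} O.~A. McBryan and T. Spencer, Commun. Math. Phys.
{\bf 53}, 299 (1977).

\bibitem{kt} T. Koma and H. Tasaki, Phys. Rev. Lett. {\bf 68}, 3248
(1992).

\bibitem{mmp} A. Messager, S. Miracle-Sol\'e and C. Pfister, Commun.
Math. Phys. {\bf 58}, 19 (1978).

\bibitem{lss} T.~M. Liggett, R.~H. Schonmann and A.~M. Stacey, Ann.
Probab. {\bf 25}, 71 (1997), Theorem 1.3.

\end{thebibliography}

\end{document}
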